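\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\mn}{\par\medskip\noindent}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Extremal valued fields]{Extremal valued fields without Ax--Kochen--Ershov principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Anscombe and Kuhlmann on
extremal valued fields, including the parts due to Ershov and to Azgin,
Kuhlmann and Pop. The known proof rests on the model theory of tame
fields, and through it on the Generalized Stability Theorem and on
henselian rationality. We use a maximal subfield of a saturated
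elementary extension to reduce the problem to curves over maximal
fields. There it is solved by a dimension count and Hensel's Lemma.
\end{abstract}
\maketitle

\section{Introduction}
We write $\cO_K$, $vK$ and $Kv$ for the valuation ring, the value group
and the residue field of a valued field $(K,v)$, and $av$ for the
residue of $a\in\cO_K$. One says that $(K,v)$ is {\bf extremal} if
\[
vf(\cO_K^n)\>=\>\{vf(a)\mid a\in\cO_K^n\}\>\subseteq\>vK\cup\{\infty\}
\]
has a largest element, for all $n$ and all $f\in K[X_1,\dots,X_n]$. The
notion goes back to Ershov \cite{E} and was given this form in
\cite{AKP}. Our purpose is to prove the following result,
\cite[Theorem~1.1]{AK}, from the basic facts of valuation theory and
model theory.

\begin{theorem}\label{main}
Suppose that $v$ is a nontrivial valuation on $K$.
\sn
{\rm a)} If $(K,v)$ is extremal, then it is algebraically complete, and
either $vK$ is a $\Z$-group, or $vK$ is divisible and $Kv$ is large.
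\sn
{\rm b)} If $(K,v)$ is algebraically complete, then each of the
following conditions implies that it is extremal:
\begin{itemize}
\item[(1)] $vK\simeq\Z$;
\item[(2)] $vK$ is a $\Z$-group and $\chara Kv=0$;
\item[(3)] $vK$ is divisible, and $Kv$ is large and perfect.
\end{itemize}
\end{theorem}

Here {\bf algebraically complete} means that $(K,v)$ is henselian and
that $[L:K]=(vL:vK)[Lv:Kv]$ for all finite extensions $L|K$. An
extension is {\bf immediate} if it enlarges neither value group nor
residue field, and a valued field is {\bf maximal} if it has no proper
immediate extension. A {\bf $\Z$-group} is an ordered abelian group
$\Gamma$ with a least positive element $1$ such that $\Gamma/\Z 1$ is
divisible. A field $k$ is {\bf large} if the set of rational points of
any smooth curve over $k$ is empty or infinite. As smooth curves are
locally plane, it is equivalent to ask that every $g\in k[X,Y]$ with
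$g(0,0)=0\ne\frac{\partial g}{\partial Y}(0,0)$ have infinitely many
zeros in $k^2$.

\medskip
The hard part of the theorem is case (3). It was proved in \cite{AKP}
for equal characteristic and in \cite{AK} for mixed characteristic. Both
proofs apply the Ax--Kochen--Ershov principles for tame fields
\cite{Ktame} twice: first to replace the value group by $\mathbb{R}$,
and then, together with a theorem on large fields
\cite[Theorem~17]{Kplaces}, to show that a supremum is attained. These
principles depend on two deep results, the Generalized Stability Theorem
\cite{Kstab} and the henselian rationality of immediate function fields
in one variable over tame fields \cite{Krat}. New proofs of the two,
based on the theory of stable completions, have been given in
\cite[Appendix]{DHLY} and in \cite{DL}. We do not know of an earlier
proof of Theorem~\ref{main} that avoids them.

We will use none of these results. Henselian rationality is not needed
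at all, and of the stability theorem we need only a special case which
has a short direct proof. Let us call a nontrivially valued field
{\bf admissible} if it is algebraically complete and satisfies (2) or
(3). Our first tool is the following observation.

\begin{theorem}\label{sub}
Take an admissible field $(K,v)$ and a $|K|^+$-saturated elementary
extension $(K^*,v)$. Then there is an admissible maximal field $M$ with
\[
K\subseteq M\subseteq K^*,\qquad vM=vK,\qquad Mv=K^*v\,.
\]
It satisfies $vf(\cO_M^n)=vf(\cO_K^n)$ for all $f\in K[X_1,\dots,X_n]$.
\end{theorem}

The second tool concerns points on curves.

\begin{theorem}\label{curve}
Take an admissible maximal field $(M,v)$ and an extension $(L,v)$ with
$Lv=Mv$ and $vM\prec vL$. Let $f\in M[X_1,\dots,X_n]$, and let
$a\in\cO_L^n$ satisfy $\trdeg M(a)|M\le 1$. Then $vf(b)\ge vf(a)$ for
some $b\in\cO_M^n$.
\end{theorem}

Over a maximal field there are no immediate function fields to deal
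with, and this is what makes Theorem~\ref{curve} easy. The main point of
the paper is that Theorem~\ref{sub}, applied inside a saturated
\emph{pair} of fields, removes the hypothesis of maximality in a few
lines (Lemma~\ref{step}). Extremality then follows by lowering the
transcendence degree one step at a time. Theorems~\ref{sub}
and~\ref{curve} are proved in Section~\ref{tools}, and
Theorem~\ref{main} in Section~\ref{proof}.

\medskip
Several ingredients are known, and we include their proofs to keep the
argument self-contained. Lemma~\ref{rac} is a case of
\cite[Lemma~3.7]{Ktame}, and our comparison of degrees is modelled on
the argument of Pop given there. Lemma~\ref{count} also follows from
\cite{Kstab}. Its proof compares a space of functions with its
reductions, a method from Deuring's theory of constant reductions (see
\cite{GR,M}). Obtaining maximal fields from saturation is a familiar
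idea, used for residue fields of coarsenings in \cite[Section~4]{AK}.
Cases~1 and~3 in the proof of Theorem~\ref{curve} are one-dimensional
counterparts of the two cases in \cite[Section~4]{AKP}. Case (1) of
Theorem~\ref{main}, stated in \cite{E,AKP}, is a form of Greenberg's
theorem \cite{G}, for which we give the usual ultrapower argument (cf.\
\cite{BDLD,MB}). For part a) we use norm forms, as in \cite{E,AKP}, and
variants of the test polynomials of \cite[Section~3]{AKP}.

\section{Proof of Theorems~\ref{sub} and~\ref{curve}}\label{tools}
Besides Hensel's Lemma, we use the following classical facts. See
\cite{En,EP} for (A)--(C), and \cite[Theorems~2--4]{Ka} for (D).
\sn
(A) Henselian fields of residue characteristic $0$ are algebraically
complete.
\sn
(B) If $vx=0$ and $xv$ is transcendental over $Mv$, then $vM(x)=vM$. If
$vx$ is not torsion modulo $vM$, then the monomials of a polynomial in
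$M[x]$ have distinct values, so $x$ is transcendental,
$vM(x)=vM\oplus\Z vx$ and $M(x)v=Mv$.
\sn
(C) Let $v_1,\dots,v_r$ be the extensions of $v$ from $E$ to a finite
extension $F$, with ramification indices $e_j$ and residue degrees
$f_j$. If $E^h$ and $F_j$ denote the henselizations of $(E,v)$ and
$(F,v_j)$, then $F\otimes_EE^h=\prod_jF_j$ and $[F_j:E^h]\ge e_jf_j$.
The valuation rings of the $v_j$ are the localizations of the integral
closure of $\cO_E$ in $F$ at its maximal ideals.
\sn
(D) A valued field $M$ is maximal if and only if all pseudo Cauchy
sequences in $M$ have limits in $M$; equivalently, every chain of cosets
of $\cO_M$-submodules of $M$ has a common point. If $M$ has no proper
immediate algebraic extension, and $c$ is a limit of a pseudo Cauchy
sequence in $M$ that has no limit in $M$, then $M(c)|M$ is immediate.

\smallskip
Admissibility is an elementary property. In case (2) this follows from
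(A). In case (3) it says that $v$ is nontrivial, that $Kv$ is large, and
that every simple algebraic extension of $K$ contains an element whose
characteristic polynomial lies in $\cO_K[X]$ and has an irreducible
separable reduction.

\begin{lemma}\label{rac}
Let $K$ be relatively algebraically closed in the admissible field
$(L,v)$, and let $Lv|Kv$ be algebraic. Then $K$ is algebraically
complete, $Kv=Lv$, and $vL/vK$ is torsion free.
\end{lemma}
\begin{proof}
By Hensel's Lemma in $L$, the field $K$ is henselian and $Lv|Kv$ is
purely inseparable.

In case (2), it follows that $K$ is algebraically complete and $Kv=Lv$.
Suppose that $m\,vy=vc$ with $m\ge1$, $y\in L^\times$ and $c\in K$. After
multiplying $c$ by a unit of $\cO_K$, the residue of $c/y^m$ is $1$.
Then $c$ is an $m$-th power in $L$, hence in $K$, and so $vy\in vK$.

In case (3), every finite extension of $L$ has a separable residue
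extension of the same degree. In particular $L$ is perfect, hence so is
$K$, and $L|K$ is regular. Take a finite extension $K'|K$ and put
$L'=K'L$. By regularity, $[L':L]=[K':K]$ and $K'$ is relatively
algebraically closed in $L'$. So $L'v|K'v$ is purely inseparable as
well. Comparing separable degrees, we get
\[
[K'v:Kv]_{\rm sep}\>=\>[L'v:Lv]_{\rm sep}\>=\>[L':L]\>=\>[K':K]\,.
\]
Thus $K'v|Kv$ is separable of degree $[K':K]$, and $vK'=vK$. As $K'$ was
arbitrary, $K$ is algebraically complete, $vK$ is divisible and $Kv$ is
perfect. The last property gives $Kv=Lv$.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{sub}:} \ By Zorn's Lemma, choose $M$ maximal
under inclusion among the fields between $K$ and $K^*$ that have value
group $vK$. Then $K^*v|Mv$ is algebraic by (B), and $M$ is relatively
algebraically closed in $K^*$ because $vK^*/vK$ is torsion free. By
Lemma~\ref{rac}, $Mv=K^*v$ and $M$ is admissible.

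Let $(c_\lambda)$ be a pseudo Cauchy sequence in $M$. The values
$v(c_{\lambda+1}-c_\lambda)$ are distinct elements of $vK$. So the
sequence has at most $|K|$ terms, however large $M$ may be, and by
saturation it has a limit $c\in K^*$. If it had no limit in $M$, then
$M(c)$ would be a proper immediate extension by (D), against the choice
of $M$. Hence $M$ is a maximal field.

Finally, if $b\in\cO_M^n$, then $vf(b)=vc$ for some $c\in K$. Since
$K\prec K^*$, the equation $vf(X)=vc$ also has a solution in $\cO_K^n$.
\qed

\medskip
The next lemma is all we need to know about defect.

\begin{lemma}\label{count}
Let $(F,v)$ be a function field in one variable over a maximal field
$(M,v)$, with $Fv=Mv$ and $vF/vM$ torsion free. Then there is $x\in F$
such that $vF=vM\oplus\Z vx$ and $F^h=M(x)^h$.
\end{lemma}
\begin{proof}
Since $M$ is maximal, some $y\in F^\times$ has $vy\notin vM$. Then
$F|M(y)$ is finite, so $vM\oplus\Z vy$ has finite index in $vF$. Hence
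the torsion free group $vF/vM$ is infinite cyclic. Choose $x$ whose
value $\gamma$ generates it, and put $E=M(x)$ and $d=[F:E]$. In the
notation of (C), with $v_1=v$, we have $e_1=f_1=1$. It suffices to show
that $d\le\sum_je_jf_j$, as this forces $[F_j:E^h]=e_jf_j$ for all $j$.

For $z\in F$ put $\nu z=\min_jv_jz$. Every finite dimensional
$M$-subspace of $F$ has a {\bf valuation basis}, that is, a basis
$(z_i)$ with $\nu(\sum c_iz_i)=\min(vc_i+\nu z_i)$ for all $c_i\in M$.
Indeed, suppose that the subspace $W$ has one and that $z\notin W$. The
sets $\{y'\in W\mid\nu(z-y')\ge\nu(z-y)\}$, for $y\in W$, form a chain.
In coordinates they are products of cosets of $\cO_M$-submodules of $M$,
so by (D) they have a common point $y_0$. As $\nu(z-y_0)$ is the maximum
of $\nu(z-W)$, adjoining $z-y_0$ yields a valuation basis of $W+Mz$.

Clearing denominators, choose a basis $y_1,\dots,y_d$ of $F|E$ such that
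the matrices of multiplication by the $y_i$ have entries in $M[x]$, say
of degree at most $C$. For $N\ge1$, let $V$ be the $M$-span of the $dN$
elements $x^ly_i$ with $0\le l<N$. The characteristic polynomial
$Z^d+p_1Z^{d-1}+\dots+p_d$ of a nonzero $z\in V$ has $p_i\in M[x]$ and
$\deg p_i<i(N+C)$. The least value of its roots is
$\nu z=\min_i(vp_i)/i$. Therefore
\begin{equation}\label{range}
\nu z\>\in\>(\Q\otimes vM)+q\gamma\qquad
\text{for some $q\in\Q$ with $0\le q<N+C$.}
\end{equation}

Take a valuation basis of $V$, scaled so that any two of its
$\nu$-values that are congruent modulo $vM$ are equal. Let $\Sigma$ be
the set of these values. By (\ref{range}), each coset of
$vE=vM\oplus\Z\gamma$ contains at most $N+C$ elements of $\Sigma$. The
basis elements of a given value $\rho$ have $Mv$-linearly independent
images in
\[
\bigoplus_j\;\{z\in F\mid v_jz\ge\rho\}\,/\,\{z\in F\mid v_jz>\rho\}\,.
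\]
The $j$-th summand has dimension $f_j$ if $\rho\in v_jF$, and is zero
otherwise. Hence
\[
dN\>\le\>\sum_jf_j\,|\Sigma\cap v_jF|\>\le\>(N+C)\sum_je_jf_j\,.
\]
Letting $N\to\infty$ completes the proof.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{curve}:} \ Put $F=M(a)$. If $F|M$ is
algebraic, then it is immediate, so $F=M$ and we take $b=a$. Otherwise,
choose $x$ as in Lemma~\ref{count}, and keep the notation $\gamma=vx$,
$E=M(x)$, $d=[F:E]$. Replacing $x$ by $1/x$ if necessary, write
\[
f(a)\>=\>cx^mu\qquad\text{with $c\in M$, $m\ge0$ and $u\in F$, $vu=0$.}
\]

Let $R$ be the integral closure of $\cO_E$ in $F$. By (C), there is
$z\in R$ such that $vz=0$ and $za_1,\dots,za_n,zu\in R$. By the Chinese
Remainder Theorem, we may multiply $z$ by an element of $R$ to achieve
in addition that $v_jz>0$ for all extensions $v_j\ne v$. The
characteristic polynomial $P(x,Z)\in\cO_E[Z]$ of $z$ is the product of
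its characteristic polynomials in the extensions $F_j|E^h$. Since
$F^h=E^h$, it reduces to
\[
Z^{d-1}(Z-\zeta)\,,\qquad\text{where }\zeta=zv\ne0\,.
\]
In particular $P$ is not a proper power. So it is the minimal polynomial
of $z$, and $F=E(z)$.

Let $T\subset E$ be the finite set consisting of the coefficients of
$P$, the coefficients of monic equations over $\cO_E$ for
$za_1,\dots,za_n,zu$, and the coordinates of $a_1,\dots,a_n,u$ in the
basis $1,z,\dots,z^{d-1}$. It suffices to find $x_0,z_0\in M$ such that
\begin{itemize}
\item[(i)] no $h\in T$ has a pole at $x_0$, and $h(x_0)\in\cO_M$ for
$h\in T\cap\cO_E$;
\item[(ii)] $vx_0>\gamma$, $vz_0=0$ and $P(x_0,z_0)=0$.
\end{itemize}
For then $x\mapsto x_0$, $z\mapsto z_0$ defines an $M$-algebra
homomorphism $\varphi$ from $M[x]_{(x-x_0)}[z]$ to $M$, and its domain
contains the $a_i$ and $u$. The elements $z_0\varphi(a_i)$ and
$z_0\varphi(u)$ are integral over $\cO_M$. So $b=\varphi(a)$ lies in
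$\cO_M^n$, $\varphi(u)$ lies in $\cO_M$, and
\[
vf(b)\>=\>v\bigl(cx_0^m\varphi(u)\bigr)\>\ge\>vc+m\gamma\>=\>vf(a)\,.
\]

Write the elements of $T$ as quotients of polynomials in $x$, and list
the values $\alpha+l\gamma$ (with $\alpha\in vM$) of all monomials that
occur. The order relations between them persist when $\gamma$ is
replaced by any element of some open interval $I$ around $\gamma$ with
endpoints in $(\Q\otimes vM)\cup\{\pm\infty\}$. There are three cases;
in the first one we find $b$ directly.

\mn
\underline{Case 1}: $\gamma>vM$. Then $vM$ is convex in $vF$. The
corresponding coarsening $w$ of $v$ is trivial on $M$, and its residue
field $Fw$, with the induced valuation, is an immediate extension of
$M$. So $Fw=M$. We take $b=aw\in\cO_M^n$. Then $f(b)=f(a)w$ is zero or
has value $vf(a)$.

\mn
\underline{Case 2}: some $\delta\in I\cap vM$ is larger than $\gamma$.
Take $x_0\in M$ of value $\delta$. In each numerator and denominator,
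the same monomial has strictly least value before and after substituting
$x_0$ for $x$, and the comparisons between these monomials do not
change. So (i) holds, and $h(x_0)$ has the same residue as $h$ for all
$h\in T\cap\cO_E$. Hensel's Lemma lifts $\zeta$ to a root $z_0$ of
$P(x_0,Z)$, which gives (ii).

\mn
\underline{Case 3}: neither of the above. Then the right endpoint
$\beta$ of $I$ is finite, and no element of $vM$ lies strictly between
$\gamma$ and $\beta$. If $vM$ were a $\Z$-group, it would have a largest
element below $\beta$. As $vM\prec vL$, this element would exceed
$\gamma$, which is impossible. So $vM$ is divisible, $\beta\in vM$, and
$Mv$ is large. Take $e\in M$ of value $\beta$ and put $s=e/x$. Then $vs$
is positive, and all its multiples lie below every positive element of
$vM$.

Write each $h\in T$ as $p(s)/q(s)$ with $p\in M[S]$ and $q\in\cO_M[S]$,
where $q$ has nonzero reduction $\bar q\in Mv[S]$. Any such polynomial
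$q$ satisfies $vq(s)=(\ord_0\bar q)\,vs$. It follows that if
$h\in\cO_E$, then $p\in\cO_M[S]$, and the rational function
$\bar h=\bar p/\bar q$ is defined at $0$, with $\bar h(0)=hv$. Reducing
the coefficients of $P$ in this way gives $\bar P(S,Z)\in Mv(S)[Z]$ with
$\bar P(0,Z)=Z^{d-1}(Z-\zeta)$. Away from the poles of its coefficients,
the conditions
\[
\bar P=0\,,\qquad Z\,\frac{\partial\bar P}{\partial Z}\ne0
\]
define a smooth curve with the rational point $(0,\zeta)$. This curve
has infinitely many rational points, at most $d$ for each first
coordinate. Choose one of them, $(\sigma,\tau)$, such that $\sigma\ne0$
and $\bar q(\sigma)\ne0$ for all our denominators $q$. Lift $\sigma$ to
$s_0\in\cO_M$ and put $x_0=e/s_0$. Then (i) holds, $vx_0=\beta>\gamma$,
and $P(x_0,Z)$ reduces to $\bar P(\sigma,Z)$. Hensel's Lemma lifts the
simple nonzero root $\tau$ to the required $z_0$. \qed

\section{Proof of Theorem~\ref{main}}\label{proof}
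We begin by removing the hypothesis of maximality from
Theorem~\ref{curve}.

\begin{lemma}\label{step}
Take an admissible field $(K,v)$ and an extension $(L,v)$ with $Lv=Kv$,
$vK\prec vL$ and $\trdeg L|K\le1$. For all $f\in K[X_1,\dots,X_n]$ and
$a\in\cO_L^n$ there is $b\in\cO_K^n$ with $vf(b)\ge vf(a)$.
\end{lemma}
\begin{proof}
Add a predicate for $K$ to $(L,v)$, and take a $|K|^+$-saturated
elementary extension $(L^*,K^*,v)$ of this pair. Then $L^*v=K^*v$. The
maximal field $M\subseteq K^*$ provided by Theorem~\ref{sub} thus
satisfies $Mv=L^*v$ and $vM=vK\prec vL^*$. Also, $\trdeg M(a)|M\le1$. By
Theorem~\ref{curve} applied to $L^*|M$, the set
$vf(\cO_M^n)=vf(\cO_K^n)$ contains an element $\ge vf(a)$.
\end{proof}

\noindent
{\bf Proof of part b):} \ Take $f\in K[X_1,\dots,X_n]$ and a
$|K|^+$-saturated elementary extension $(K^*,v)$. By saturation, there
is $a\in\cO_{K^*}^n$ such that $vf(a)$ is an upper bound for
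$vf(\cO_K^n)$.

Assume first that $K$ is admissible. Take $M$ as in Theorem~\ref{sub},
put $K_0=M$, and let $K_i$ be the relative algebraic closure of
$M(a_1,\dots,a_i)$ in $K^*$, for $1\le i\le n$. By Lemma~\ref{rac}, each
$K_i$ is algebraically complete with residue field $K^*v$, and
$vK^*/vK_i$ is torsion free. As $vK\subseteq vK_i$, the groups $vK_i$
and $vK^*$ are either both nontrivial and divisible, or both $\Z$-groups
with the same least positive element. So the $K_i$ are admissible, and
$vK_{i-1}\prec vK_i$ by the model completeness of these two classes of
groups. Starting from $a\in\cO_{K_n}^n$, we apply Lemma~\ref{step} to
$K_n|K_{n-1},\dots,K_1|K_0$ in turn. This gives $b\in\cO_M^n$ with
$vf(b)\ge vf(a)$. By Theorem~\ref{sub}, $vf(b)$ belongs to
$vf(\cO_K^n)$, so it is the maximum of this set.

Now assume that $vK\simeq\Z$. If $vf(\cO_K^n)$ has an upper bound in
$vK$, we are done. Otherwise $vf(a)>vK$, and we will find a zero of $f$
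in $\cO_K^n$. Let $w$ be the coarsening of $v$ on $K^*$ given by the
convex subgroup $vK$. It is henselian and trivial on $K$. Its residue
field $L=K^*w$ is a valued extension of $K$ with value group $vK$ and
residue field $K^*v$, and $f(aw)=0$. As $K^*v|Kv$ is regular, every
finite extension $K'|K$ satisfies
\[
[K'L:L]\>\ge\>(vK':vK)[K'v:Kv]\>=\>[K':K]\,.
\]
Hence $L|K$ is separable, and $K(aw)=K(t,y)$ for a transcendence basis
$t$ and an element $y$ separable algebraic over $K(t)$. Lift $t$
arbitrarily, and then $y$ by Hensel's Lemma. This yields a $K$-embedding
$\iota\colon K(aw)\to K^*$ which is a section of the residue map of $w$.
The tuple $\iota(aw)$ is a zero of $f$. It has the same $w$-residue as
$a$, so it lies in $\cO_{K^*}^n$. Since $K\prec K^*$, there is also a
zero in $\cO_K^n$. \qed

\mn
{\bf Proof of part a):} \ Let $(K,v)$ be extremal and write $\cO=\cO_K$.
Rescaling the variables shows that every polynomial also attains a
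maximal value on $(c\cO)^n$, for each $c\in K$.

\mn
\emph{The field is henselian.} Take $g\in\cO[X]$ with $vg(0)>0=vg'(0)$,
and let $b\in g(0)\cO$ maximize $vg(b)$. The element $b'=b-g(b)/g'(b)$
again lies in $g(0)\cO$, and $vg(b')\ge2vg(b)>0$. Hence $g(b)=0$.

\mn
\emph{It is algebraically complete.} Let $L|K$ be finite, and put
$r=(vL:vK)[Lv:Kv]$. Multiply elements whose values represent $vL/vK$ by
lifts of a basis of $Lv|Kv$. The $r$ products $y_1,\dots,y_r$ form a
valuation basis of their $K$-span $W$, and for every $y\in L^\times$
there is $y'\in W$ with $v(y-y')>vy$. Given $z\in L^\times$, choose
$c\in K^\times$ with $vc+vy_i\le vz$ for all $i$. Then
$v(z-\sum b_iy_i)<vz$ for all $b\in K^r\setminus(c\cO)^r$. Since $K$ is
henselian, $vN_{L|K}(y)=[L:K]\,vy$ for all $y\in L$. So extremality,
applied to the polynomial $N_{L|K}(z-\sum X_iy_i)$, shows that $v(z-W)$
has a maximum. This maximum can only be $\infty$. Thus $L=W$ and
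$[L:K]=r$.

\mn
\emph{The value group is divisible or a $\Z$-group.} Suppose that
$\gamma=vc\in vK$ is not divisible by $m\ge2$. The form $h=X^m-cY^m$
satisfies $vh(x,y)=\min\{m\,vx,\gamma+m\,vy\}$. Choose $e\in K^\times$
with $\gamma+m\,ve<m\min\{0,\gamma\}$, and put
\[
f(X,Y)\>=\>h\bigl(h(X,Y),\,e(XY-1)\bigr)\,.
\]
For $t\in K^\times$ we have $vf(t,1/t)=m\,\mu(vt)$, where
\[
\mu(\alpha)\>=\>\min\{m\alpha,\gamma-m\alpha\}\>=\>
\tfrac12\bigl(\gamma-|\gamma-2m\alpha|\bigr)\,.
\]
Let $(x,y)$ maximize $vf$ subject to $vx,vy\ge-|\gamma|$. From
$vf(x,y)\ge vf(1,1)$ and the choice of $e$ we get $v(xy-1)>0$. So
$vy=-vx$ and $vf(x,y)\le m\,\mu(vx)$. It follows that
$\mu(vx)\ge\mu(\alpha)$ whenever $|\alpha|\le|\gamma|$. The same holds
for all other $\alpha\in vK$, since they satisfy $\mu(\alpha)<\mu(0)$.
In other words, $\epsilon=\gamma-2m\,vx$ has least absolute value in the
coset $\gamma+2m\,vK$. Hence $0<|\epsilon|\le m\delta$ for every
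positive $\delta\in vK$. This is impossible in a densely ordered group.
So $vK$ has a least positive element $1$, and $\epsilon\in\Z1$, whence
$\gamma\in\Z1+m\,vK$. As this applies to all such $\gamma$ and $m$, the
group $vK/\Z1$ is divisible.

\mn
\emph{If $vK$ is divisible, then $Kv$ is large.} Suppose not. Then there
is $g\in\cO[X,Y]$ whose reduction satisfies
$\bar g(0,0)=0\ne\frac{\partial\bar g}{\partial Y}(0,0)$ and has only
finitely many zeros in $(Kv)^2$. Lift their distinct first coordinates
to $c_1=0,c_2,\dots,c_l\in\cO$, and put $q=\prod_i(X-c_i)$. As $Kv$ is
not algebraically closed, it admits a monic irreducible polynomial of
some degree $m\ge2$. Homogenizing a monic lift gives a form $h$ with
$vh(x,y)=m\min\{vx,vy\}$. Take $\pi\in K^\times$ with $v\pi>0$, and put
\[
f(X,Y,Z)\>=\>h\bigl(h(g(X,Y),\,\pi^{-1}Zq(X)-1),\,Z^m\bigr)\,.
\]
For $x,y,z\in\cO$ we have
\[
vf(x,y,z)\>=\>m^2\min\{vg(x,y),\;v(\pi^{-1}zq(x)-1),\;vz\}\,.
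\]
If this is positive, then $vq(x)>0$ and $vz=v\pi-vq(x)<v\pi$. So all
elements of $vf(\cO^3)$ are smaller than $m^2v\pi$. On the other hand,
take any $x$ with $0<vx<v\pi$. Then $vq(x)=vx$, and Hensel's Lemma gives
$y\in\cO$ with $g(x,y)=0$. For $z=\pi/q(x)$ we obtain
$vf(x,y,z)=m^2(v\pi-vx)$. Since $vK$ is divisible, these values are
cofinal below $m^2v\pi$. So $vf(\cO^3)$ has no maximum, a contradiction.
\qed

\end{document}
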